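# A bow-tie permanent magnetic microtrap with nearly optimal confinement of ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a self-biased Ioffe-Pritchard microtrap made from one flat, perpendicularly magnetized film and analyse it in closed form. At equal magnetization, thickness, clearance and field minimum, its mean trap frequency is 1.9, 2.7 and 2.8 times that of the published U-, H- and F-shaped permanent magnetic chips. We also derive upper limits for every perpendicular film pattern whose Ioffe field is normal to the film. The limits on the field gradient and on the lowest trap frequency are sharp, and the new chip reaches at least 93% of the limit on the mean frequency. Finally, we prove a lower bound on the trap depth over all escape paths and show that the trapping region contains no field zero.

## 1. Introduction

Atom chips hold ultracold gases and Bose-Einstein condensates in magnetic field minima close to a surface [1]. Ioffe-Pritchard traps are preferred because their non-zero minimum suppresses spin flips, and planar wire versions have long been known [2]. Permanent magnets avoid current noise and dissipation. A *self-biased* magnet also needs no external field.

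Barb et al. designed self-biased traps from FePt magnetized in its plane [3], and Fernholz et al. produced a condensate in an F-shaped trap of this kind [4]. Mohammadi, Ghanbari and Pariz proposed U- and H-shaped assemblies of three slabs with different magnetization directions [5]. The geometry closest to ours is that of Barbic et al. [6], who found numerically that perpendicular films cut along three concentric radii can have self-biased minima. They also noted that reversing the surrounding film, instead of removing it, doubles the field. None of these works determines how tight a self-biased trap can be.

Optimization has been studied in related settings. Schmied et al. optimized biased magnetic lattices by linear programming [7]. Liska et al. computed numerical bounds for current-carrying traps at fixed dissipated power [8]. Wesenberg optimized the planar ring trap for ions analytically [9], and we use his angular variable for the radii.

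In this paper we give an explicit pattern with a higher mean frequency than the self-biased chips above (section 2). We prove that little further gain is possible in its class (section 3), and we bound its depth (section 4). All numbers for the new chip are evaluations of the formulas given here.

## 2. Bow-tie-shaped fully permanent atom chip

### 2.1. Field of a patterned film

A film of thickness $t$ lies in the plane $z=0$ and has magnetization $M\,m(x,y)\hat z$, with $|m|\le1$. As usual [7], we treat it as a dipole sheet, and we neglect gravity. The trap is at height $h$, and the potential is $\mu|\mathbf B|$ with $\mu=g_Fm_F\mu_B$. We measure lengths in units of $h$, and fields and frequencies in units of

$$B_u=\frac{\mu_0Mt}{h},\qquad f_u=\frac1{2\pi h}\sqrt{\frac{\mu B_u}{m_a}},\tag{1}$$

where $m_a$ is the atomic mass. Then

$$\mathbf B=-\nabla\Phi,\qquad \Phi(\mathbf r)=\frac1{4\pi}\int \frac{z\,m(x',y')}{|\mathbf r-\mathbf r'|^3}\,dx'dy'.\tag{2}$$

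A uniform film gives no field. An etched film, with magnetization $M$ or $0$, is therefore equivalent to $m=\pm1$ with $B_u$ halved.

Let $(\rho,\varphi)$ be polar coordinates, let $\langle\cdot\rangle$ denote the angular average, and put $\bar m=\langle m\rangle$. The axial field $\beta(z)=B_z(0,0,z)$ depends only on $\bar m$. If $\bar m$ falls by $I_j$ on crossing the radius $a_j$ outwards, then

$$\beta(z)=\tfrac12\sum_jI_jL(a_j,z),\qquad L(a,z)=\frac{a^2}{(a^2+z^2)^{3/2}}.\tag{3}$$

Label each circle in the film by $u=(1+\rho^2)^{-1/2}$. At $z=1$, $L$ and its first two $z$ derivatives are $u(1-u^2)$, $-3u^3(1-u^2)$ and $3u^3(1-u^2)(5u^2-1)$. Superposition gives, for any pattern,

$$b\equiv\beta(1)=\tfrac12\int_0^1\bar mK_1\,du,\quad \beta'(1)=-\tfrac32\int_0^1\bar mK_2\,du,\quad c\equiv\beta''(1)=\tfrac32\int_0^1\bar mK_3\,du,\tag{4}$$

with $K_1=3u^2-1$, $K_2=5u^4-3u^2$ and $K_3=35u^6-30u^4+3u^2$. Differentiating (2) gives the transverse gradient at $(0,0,1)$:

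$$g\equiv\tfrac12(\Phi_{xx}-\Phi_{yy})=\tfrac12\int_0^1\langle m\cos2\varphi\rangle\,w\,du,\qquad w=\tfrac{15}2u^2(1-u^2).\tag{5}$$

The primitive of $w$ is $W=u^3(5-3u^2)/2$, so $\int_0^1w\,du=1$.

Suppose that $|\mathbf B|$ has a minimum at $(0,0,1)$ with $\mathbf B=b\hat z$ and $b>0$. The gradient tensor $G=\nabla\mathbf B$ is symmetric and traceless, and stationarity requires $G\hat z=0$ (compare [10]). Thus $\beta'(1)=0$, and after a rotation about the $z$ axis $G=\mathrm{diag}(-g,g,0)$ with $g\ge0$. The Hessian of $|\mathbf B|$ is

$$H=G^2/b+\nabla\nabla B_z,\qquad H_{zz}=c,\qquad \operatorname{tr}H=2g^2/b.\tag{6}$$

Its eigenvalues are $(f_i/f_u)^2$, where the $f_i$ are the trap frequencies. We express their geometric mean $\bar f$ through a figure of merit $Q$:

$$\bar f=Q\,b^{-1/3}f_u,\qquad Q=(b^2\det H)^{1/6}\le(g^4c)^{1/6}.\tag{7}$$

The inequality follows from $\det H\le c\,(g^2/b-c/2)^2$, which holds because $H$ is positive semidefinite. At fixed material, distance and field minimum, $\bar f$ is proportional to $Q$.

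### 2.2. The pattern

We take $m=+1$ on a bow tie made of three parts, and $m=-1$ elsewhere:

- the disc $\rho<a_1$;
- the part of the ring $a_1<\rho<a_2$ within $30^\circ$ of the $x$ axis, on both sides of the origin;
- the part of the ring $a_2<\rho<a_3$ within $60^\circ$ of the $x$ axis, on both sides of the origin.

In the four radial zones $\bar m=1,-\frac13,\frac13,-1$, so $(I_1,I_2,I_3)=(\frac43,-\frac23,\frac43)$. Both rings have $\langle m\cos2\varphi\rangle=\sqrt3/\pi$. They therefore supply the same quadrupole amplitude, while their different mean magnetizations supply the axial curvature.

We fix $a_2=4/3$, so that $u_2=3/5$. The condition $\beta'(1)=0$ becomes

$$u_1^3(1-u_1^2)+u_3^3(1-u_3^2)=\tfrac{216}{3125}.\tag{8}$$

Given $a_3$, we take the root $u_1$ close to 1. Equations (3)–(5) then give

$$b=\tfrac23\left[u_1(1-u_1^2)+u_3(1-u_3^2)\right]-\tfrac{16}{125},\qquad g=\tfrac{\sqrt3}{2\pi}\left[W(u_1)-W(u_3)\right],$$

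$$c=5\left[2u_1^5(1-u_1^2)-u_2^5(1-u_2^2)+2u_3^5(1-u_3^2)\right].\tag{9}$$

The pattern is even in $x$ and in $y$. Hence the axial field points along $z$, and

$$H=\mathrm{diag}\left(\frac{g^2}b-\frac c2-g',\ \frac{g^2}b-\frac c2+g',\ c\right).\tag{10}$$

Here $g'$ is the $z$ derivative of the gradient,

$$g'=-2g+\tfrac{15\sqrt3}{4\pi}\left[u_1^3(1-u_1^2)^2-u_3^3(1-u_3^2)^2\right].$$

**Table 1.** Dimensionless parameters of the bow-tie chip.

| $a_3$ | $a_1^2$ | $b$ | $g$ | $g'$ | $c$ |
|---|---|---|---|---|---|
| 6.75 | 0.08006 | 0.01515 | 0.2708 | −0.538 | 0.3633 |
| 7.25 | 0.08092 | 0.00940 | 0.2711 | −0.537 | 0.3679 |
| 8.25 | 0.08210 | −0.00032 | 0.2716 | −0.536 | 0.3743 |

By (8), $a_1$ increases with $a_3$. By continuity and table 1, every field minimum in the range

$$0<b\le0.015\quad\text{is obtained with}\quad 6.75<a_3<8.25,\quad 0.08<a_1^2<0.0822.\tag{11}$$

Taking each term at its less favourable endpoint gives $g>0.270$, $0.362<c<0.376$ and $|g'|<0.55$. So $H$ is positive definite throughout (11), and

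$$Q>0.347,\qquad Q\to0.356\ \text{ as } b\to0.\tag{12}$$

As in [5], a uniform field along $z$ can tune $b$ without moving the trap.

The sheet model is accurate for the local parameters. If each layer of a real film carries the pattern scaled to its own distance from the trap, every layer satisfies (8). Then $b$, $g$ and $c$ are multiplied by factors $1+O(t^2/h^2)$, which lie between 1 and 1.03 for $t/h\le0.2$.

### 2.3. Comparison with earlier chips

Table 2 refers to $^{87}$Rb in the state $F=m_F=2$. For each earlier chip we match the magnetization, the greatest slab thickness, the field minimum and the clearance to the nearest magnet. We set $h$ equal to the clearance plus $t/2$.

The chips of [5] contain oppositely magnetized slabs, so we compare them with the $m=\pm1$ film. We use their 800 G frequencies, because some other entries in their table 1 disagree with each other by powers of ten. The F-shaped chip has one polarity, so we compare its design values [4] with an etched bow tie.

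**Table 2.** Earlier chips and matched bow ties. The barrier is the lowest one along the coordinate axes through the trap, as tabulated in [5]. The bow-tie barriers are derived in section 4.

| Chip | $\mu_0M$ (G) | $t$ (µm) | Clearance (µm) | $B_{\min}$ (G) | Frequencies (kHz) | $\bar f$ (kHz) | $Q$ | Barrier (µK) |
|---|---|---|---|---|---|---|---|---|
| U [5] | 800 | 3 | 22 | 1.5 | 6.4, 6.5, 1.6 | 4.05 | 0.18 | 130 |
| Bow tie, $a_3=6.79$ | 800 | 3 | 22 | 1.5 | 12.7, 11.3, 3.3 | **7.8** | 0.35 | ≥300 |
| H [5] | 800 | 0.25 | 8 | 0.23 | 12, 12, 0.78 | 4.8 | 0.13 | 55 |
| Bow tie, $a_3=7.25$ | 800 | 0.25 | 8 | 0.23 | 22.3, 20.8, 4.7 | **13.0** | 0.35 | ≥72 |
| F [4] | 5400 | 40 | 180 | 1 | 11, 11, 0.030 | 1.54 | 0.13 | – |
| Etched bow tie, $a_3=8.0$ | 5400 | 40 | 180 | 1 | 9.4, 9.3, 0.91 | **4.3** | 0.36 | ≥1590 |

The bow tie exceeds the U and H chips in all three frequencies and in the lowest barrier. Compared with the F chip, it gives up 15% of the radial frequency and gains a factor of 30 axially. Its cost is a larger area of film.

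Barbic et al. [6] aimed at a high field minimum and reported no frequencies. Their preferred design has radii of 40, 60 and 220 nm in a 10 nm, 2 T film, with a minimum of 120 G located 66.5 nm above it. Equation (3) reproduces both the value and the position of this minimum if $\bar m=0,-1,0,-1$ in the four zones. On this reading of their geometry $c=0.108$, and (14) below gives $g\le0.241$. Hence $Q<0.27$, even if a uniform field is used to lower the minimum into the range (11).

## 3. Limits on the confinement by a perpendicular film

Let $m$ be **any** pattern with $|m|\le1$ that produces a non-zero field minimum at $(0,0,1)$, with the field there normal to the film. Reversing $m$ if necessary, we take $b>0$. We shall show that

$$g\le\frac1\pi,\qquad \min_if_i\le\sqrt{c_*}\,f_u\quad(c_*=0.8239\ldots),\qquad Q<0.372.\tag{13}$$

The first two constants cannot be improved. If an arbitrary uniform bias field is also allowed, then $Q<0.390$.

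These limits hold for films of any thickness when $h$ is measured from the top surface. Indeed, a buried sheet is equivalent to a surface sheet with a Poisson-averaged pattern, which still satisfies $|m|\le1$.

### 3.1. Gradient

On a circle with given $\bar m$, the average $\langle m\cos2\varphi\rangle$ is greatest when $m=+1$ where $\cos2\varphi$ is largest and $m=-1$ elsewhere. Its value is then $(2/\pi)\cos(\pi\bar m/2)$. Since $\cos(\pi s/2)\le1-s^2$ for $|s|\le1$, equation (5) gives

$$\pi g\le\int_0^1w\cos\frac{\pi\bar m}2\,du\le\int_0^1w\,(1-\bar m^2)\,du\le1.\tag{14}$$

The quadrant pattern $m=\operatorname{sgn}\cos2\varphi$ attains equality, but it has no axial confinement. Mix it, with weight $1-\epsilon$, with a bow tie of weight $\epsilon$ and field minimum $\epsilon^2$. By (10) the mixture is a trap for small $\epsilon$, and $g\to1/\pi$ as $\epsilon\to0$.

### 3.2. Lowest frequency

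The smallest eigenvalue of $H$ is at most $c$. We bound $c$ by the classical sign-matching argument for Markov's moment problem [11]. Let $v_1,v_2,v_3$ be the roots of

$$v^3-sv^2+\frac{2s^2-3}5\,v-\frac{s(s^2-4)}{15}=0.$$

Newton's identities for the power sums $p_n=\sum_jv_j^n$ give

$$p_1=p_3=p_5=s,\qquad 15(s-p_7)=C(s)\equiv\frac{s(1-s^2)(4-s^2)(9-s^2)}{15}.$$

The polynomial $q_*=35\prod_j(u^2-v_j^2)$ has

$$\int_0^1q_*\,du=\frac{36-147s^2+70s^4-7s^6}{45}.$$

Choose $s=0.53065\ldots$, where this integral vanishes, and put $c_*=C(s)$. The roots are then approximately $0.908$, $-0.613$ and $0.236$.

The axisymmetric pattern $m_*=\operatorname{sgn}q_*$ has steps $(2,-2,2)$ at $u=|v_j|$. For this pattern, (3) gives

$$b=p_1-p_3=0,\qquad \beta'(1)=-3(p_3-p_5)=0,\qquad c=3(6p_5-5p_7-p_3)=c_*.$$

The kernels $K_1,K_2,K_3$ span the even polynomials of degree at most six with zero mean. Hence $q_*=K_3+\lambda K_2+\nu K_1$, where $\nu=-q_*(0)>0$. For any trap, (4) now gives

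$$\tfrac23c+2\nu b=\int_0^1\bar m\,q_*\,du\le\int_0^1|q_*|\,du=\tfrac23c_*,$$

so $c<c_*$. To see that the bound is sharp, mix $m_*$ with a bow tie as in section 3.1. Then $c\to c_*$, while $g^2/b$ grows like $1/\epsilon$. The lowest frequency therefore tends to $\sqrt{c_*}f_u$.

### 3.3. Mean frequency

First take $q_0=K_3-4K_2$, for which $\int_0^1\bar mq_0\,du=2c/3$ and $\int_0^1(q_0^2/w)\,du=32/27$. The Cauchy-Schwarz inequality and (14) give

$$\pi g+\tfrac38c^2\le1.\tag{15}$$

Under this constraint $g^4c$ is largest at $\pi g=8/9$ and $c^2=8/27$, so (7) gives $Q<0.390$. The argument does not use the expression for $b$ in (4), so it also holds with a uniform bias field.

For a self-biased trap we use instead

$$q=K_3-\tfrac{16}5K_2+\tfrac15K_1=35u^6-46u^4+13.2u^2-0.2.$$

By (4) and (14),

$$\pi g+\tfrac23c+\tfrac25b\le\int_0^1\left[w(1-\bar m^2)+q\bar m\right]du.\tag{16}$$

The integrand is always at most $w+q^2/(4w)$. Where $|q|\ge2w$ it is at most $|q|$, because $1-\bar m^2\le2(1-|\bar m|)$. The identity

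$$\frac{15q}{2w}=11-35u^2+\frac2{1-u^2}-\frac{0.2}{u^2}$$

shows that $q\le-2w$ for $u\le0.08$ and that $q\ge2w$ for $u\ge0.975$. These two end intervals contribute at most $0.01378$ and $0.03495$.

On $[0.08,0.975]$ the integral of $w$ is $0.99423$, and

$$30\,\frac{q^2}{4w}=-9.24+183.4u^2-1045u^4+1995u^6-1225u^8+\frac4{1-u^2}+\frac{0.04}{u^2}.$$

The right-hand side integrates to $3.4269$, which contributes $0.11423$ to (16). Adding the four terms gives

$$\pi g+\tfrac23c<1.158.\tag{17}$$

Under (17), $g^4c$ is largest when the two terms are in the ratio $4:1$. Thus $g^4c<0.00263$ and $Q<0.372$, which completes the proof of (13).

By (12), the bow tie attains more than 93% of the best possible mean frequency throughout (11), and more than 95% as $b\to0$. It also attains more than 88% of what any film in this class can give with a uniform bias field.

## 4. Holding ultracold atoms and condensates

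Barriers along the coordinate axes can overestimate the depth, because atoms may escape along curved paths. We therefore enclose the trap in the truncated cone

$$D=\{0.54\le z\le1.7,\ \rho\le z/2\}.$$

**For every bow tie satisfying (11), the field has no zero in $D$, and $|\mathbf B|\ge b+0.022$ on the whole boundary of $D$.** The depth is therefore at least $0.022\,\mu B_u$.

For a field point in $D$ and a source circle of radius $a$, put

$$\tau=\rho/z,\qquad\alpha=a/z,\qquad S=1+\tau^2+\alpha^2,\qquad k=2\tau\alpha/S.$$

Subscripts $1,2,3$ refer to $a_1,a_2,a_3$. The squared distance to the source is $z^2S(1-k\cos\psi)$, where $\psi$ is the difference in azimuth. We have $k^2\le\tau^2/(1+\tau^2)\le1/5$, and hence $1/S\le1/(1+\tau^2)\le1-k^2$. In $D$, (11) gives $\alpha_3>3.97$ and $v\equiv\alpha_1^2\in[0.0276,0.282]$.

### 4.1. Transverse field and the side of the cone

We bound $P=(z/\tau)|\mathbf B_\perp|$ from below by expanding $m$ in harmonics $A_n\cos n\varphi$. Only even $n$ occur, and the harmonics with $n\ge2$ vanish outside the two rings. With $\kappa=2\sqrt3/\pi$, the rings have $A_2=\kappa$ and $|A_n|\le2\kappa/n$.

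The binomial series gives

$$\left\langle\cos n\psi\,(1-k\cos\psi)^{-3/2}\right\rangle=\sum_{N=n,n+2,\ldots}\gamma_{nN}k^N,\qquad\frac{\gamma_{n,N+2}}{\gamma_{nN}}=\frac{(N+2)^2-\frac14}{(N+2)^2-n^2}.$$

The coefficients are positive, with $\gamma_{11}=3/4$ and $\gamma_{22}=15/32$. The ratio is at most $35/32$ for $n=1$ and at most $21/16$ for $n=2$.

For $N\ge2$, the logarithmic $\rho$ derivative of $k^NS^{-3/2}$ is $N-(2N+3)\tau^2/S$, which lies in $(0,N]$. So for $n\ge2$ both the kernel and its $\rho$ derivative are positive. We may therefore replace $A_n$ by an upper bound on $|A_n|$ when estimating either of them. We also use the fact that $|\nabla_\perp(F\cos n\varphi)|$ lies between $|\partial_\rho F|$ and $n|F|/\rho$.

*Harmonics with $n\ge2$.* Put $\sigma=\sqrt{1+\tau^2}$ and $T=\tau/(1+\sigma)$. The pattern $\cos n\varphi$ on the whole plane has the potential $\frac12T^n\cos n\varphi$, and $\rho\,\partial_\rho T^n=nT^n/\sigma$.

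If the $n=2$ harmonic covered the whole plane, its transverse field would be at least $\kappa T^2/(\sigma\rho)$. All higher harmonics together give at most $\kappa T^4/[(1-T^2)\rho]$. Their net contribution to $P$ is at least

$$\frac{\kappa}{(1+\sigma)^2}\left(\frac1\sigma-\frac{\sigma-1}2\right)>0.2053.$$

The parts of the $n=2$ harmonic that are missing, inside $a_1$ and outside $a_3$, reduce $P$ by at most

$$\frac{15\kappa}8\int\alpha^3S^{-7/2}\left(1-\tfrac{21}{16}k^2\right)^{-2}d\alpha\le0.517v^2+0.821\alpha_3^{-3}.$$

On the inner part we used $(1-k^2)^{7/4}\le1-21k^2/16$. On the outer part we used $S\ge\alpha^2$ and $k\le1/\alpha_3$.

*Axisymmetric part.* This is the field of three current loops with currents $I_j$. The Biot-Savart law and the series for $n=1$ give

$$\frac z\tau B_\rho=\ell_1-\tfrac12\ell_2+\ell_3,\qquad \alpha_j^2S_j^{-5/2}\le\ell_j\le\frac{\alpha_j^2S_j^{-5/2}}{1-35k_j^2/32}.$$

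Maximizing over $\alpha$ gives $\alpha^2S^{-5/2}\le0.186(1-k^2)^{3/2}$, so $\ell_2\le0.186$. The same two-sided bound gives

$$0.826\,\alpha_3^{-3}\le\ell_3\le1.08\,\alpha_3^{-3},\qquad 0.572v(1-2v)\le\ell_1\le v(1+v)^{-5/2}.$$

We now distinguish the two signs of the axisymmetric radial field. If $\ell_1-\frac12\ell_2+\ell_3\le0$, then $\ell_3$ outweighs the outer correction, and

$$P\ge0.2053-0.093+0.572v-1.661v^2>0.126.\tag{18}$$

Otherwise, dropping $\ell_2$ gives

$$P\ge0.2053-0.517v^2-\ell_1-0.0062z^3.\tag{19}$$

The right-hand side of (19) exceeds $0.006$ for $z\le1$. It exceeds $0.08$ for $z\ge1$, where $v\le0.0822$, and it exceeds $0.14$ at $z=1.7$. Thus $\mathbf B_\perp\neq0$ everywhere in $D$ off the axis, and $P>0.126$ on the top face.

On the side, $\tau=1/2$ and $\ell_1\le v/[S_1^{1/2}(S_1^2-35v/32)]$. The denominator is convex in $v$, so it lies above its tangent at $v=0$. This gives

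$$\ell_1\le\frac{0.573v}{1+1.3v}\le0.573v-0.517v^2,$$

and (19) becomes

$$P\ge0.2053-0.0472z^{-2}-0.0062z^3\ge0.074z.\tag{20}$$

The last inequality holds at $z=0.54$ and at $z=1.7$, and hence between them by concavity. Inequality (18) also implies $P\ge0.074z$. On the side we therefore have $|\mathbf B|\ge P/(2z)\ge0.037\ge b+0.022$.

### 4.2. The end faces and the axis

Put $Y=\mathbf r\cdot\mathbf B$. By the scale invariance of (2), $-Y$ is the potential of the pattern $\rho\,\partial_\rho m$, which is supported on the circular arcs of the bow tie. Hence

$$Y=\sum_j(-1)^{j+1}\alpha_j^2S_j^{-3/2}\int_{\text{arcs at }a_j}(1-k_j\cos\psi)^{-3/2}\,\frac{d\psi}{2\pi}.$$

The inner and outer arcs cover two thirds of their circles and are invariant under a half turn. By convexity, the mean of the integrand on them is at least 1.

The middle arcs cover one third of their circle and are invariant under a quarter turn. On them, odd powers of $\cos\psi$ average to zero and positive even powers average to at most $1/2$. The mean of the integrand is therefore at most

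$$\tfrac12+\tfrac14\left[(1-k)^{-3/2}+(1+k)^{-3/2}\right]\le1+1.26k^2.$$

It follows that

$$Y\ge\tfrac23\alpha_1^2S_1^{-3/2}-\tfrac13\alpha_2^2S_2^{-3/2}(1+1.26k_2^2)+\tfrac23\alpha_3^2S_3^{-3/2}.\tag{21}$$

*Bottom face.* At $z=0.54$, the first term of (21) exceeds $0.0971$ and the second has magnitude below $0.1229$. Since $r<1$, the third is at least $0.36L(a_3,1)$, which exceeds $0.54b+0.0428$ by (9). With $r<0.604$ we obtain

$$|\mathbf B|\ge\frac Yr\ge\frac{0.017+0.54b}{0.604}>b+0.022.$$

*Top face.* The differences $L(a,z)-L(a,1)$ needed below are monotonic in $a$ over the ranges (11). Evaluating (3) at the less favourable endpoints gives

$$\beta(1.7)>b+0.0257,\qquad\beta(3)>b+0.044,\qquad\beta(0.54)>b+0.11.\tag{22}$$

At $\tau=0$, the right-hand side of (21) equals $z\beta(z)$. At $z=1.7$, its three terms decrease from their axial values by at most $0.0266\tau^2$, $0.0260\tau^2$ and $0.0138\tau^2$, by Bernoulli's inequality. So

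$$Y\ge Y_0-0.067\tau^2,\qquad Y_0=1.7(b+0.0257).$$

Put $X=z|\mathbf B_\perp|$, which is at least $0.126\tau$. Since $Y\le zB_z+\tau X$,

$$z^2|\mathbf B|^2\ge X^2+(Y_0-0.067\tau^2-\tau X)_+^2\ge(0.126\tau)^2+(Y_0-0.193\tau^2)_+^2.$$

Here $(\cdot)_+$ is the positive part. The second step holds because the middle expression increases with $X$ for $X\ge\tau Y_0$.

For $b=0.015$, the minimum of the last expression over $\tau$ exceeds $0.0632^2$, whereas $1.7\times0.037=0.0629$. Lowering $b$ by $\delta$ lowers the square root of this expression by at most $1.7\delta$. Hence $|\mathbf B|\ge b+0.022$ on the top face throughout (11).

*Axis.* With $\xi=(a_2^2+z^2)^{-1}$, equation (3) shows that $\beta'$ has the sign of

$$a_2^2-2\sum_{j=1,3}a_j^2\left[1+(a_j^2-a_2^2)\xi\right]^{-5/2}.$$

This function is strictly concave in $\xi$, and it changes from negative to positive as $z$ passes through 1. So $\beta$ decreases for $z<1$, then increases, and turns at most once more. By (22), $\beta\ge b>0$ on the axis in $D$. This completes the proof.

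### 4.3. Consequences for trapped atoms

At $z=1$ and $\rho=1/2$, inequalities (18) and (20) give $|\mathbf B|\ge0.063$. Together with (22), this shows that the barriers along all three coordinate axes are at least $0.044\,\mu B_u$, the value used in table 2.

The guaranteed depths over all paths are 150, 36 and 790 µK for the three bow ties in that table. The first exceeds even the lowest axis barrier of the U chip. The other two do not establish a gain in depth: the H chip has an axis barrier of 55 µK, and the 11 kHz F-shaped design of [3] has a calculated depth of 2.3 mK.

The ideal-gas condensation temperature is $k_BT_c=0.94\,\hbar\,(2\pi\bar f)N^{1/3}$ [12]. At fixed atom number $N$, it rises by the same factors of 1.9, 2.7 and 2.8 as $\bar f$. Three-body loss rises with the density, so the tightest traps are best suited to small clouds and single atoms.

The largest trap frequency is about 1% of the Larmor frequency in the first and third examples. In the second it is 14%, because of the low field minimum of 0.23 G, and a higher minimum would be advisable there to reduce spin flips.

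## 5. Conclusions

A single film patterned as a bow tie forms a self-biased Ioffe-Pritchard trap with closed-form frequencies, a guaranteed depth and no field zero in the trapping region. Under matched conditions, its mean frequency is about two to three times that of the U-, H- and F-shaped chips.

For perpendicular films with the Ioffe field normal to the surface, the supremum of the gradient is exactly $B_u/(\pi h)$ and that of the lowest frequency is $0.9077\ldots f_u$. The supremum of the figure of merit $Q$ lies between $0.355$ and $0.372$. Its exact value remains open, as do the corresponding limits for tilted Ioffe fields and for in-plane magnetization.

## References

[1] J. Fortágh and C. Zimmermann, Rev. Mod. Phys. **79**, 235 (2007).

[2] J. D. Weinstein and K. G. Libbrecht, Phys. Rev. A **52**, 4004 (1995).

[3] I. Barb, R. Gerritsma, Y. T. Xing, J. B. Goedkoop and R. J. C. Spreeuw, Eur. Phys. J. D **35**, 75 (2005).

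[4] T. Fernholz, R. Gerritsma, S. Whitlock, I. Barb and R. J. C. Spreeuw, Phys. Rev. A **77**, 033409 (2008).

[5] A. Mohammadi, S. Ghanbari and A. Pariz, *Permanent magnetic microtraps for ultracold atoms*, arXiv:1007.2912.

[6] M. Barbic, C. P. Barrett, T. H. Emery and A. Scherer, *Planar atom trap and magnetic resonance 'lens' designs*, arXiv:physics/0702154.

[7] R. Schmied, D. Leibfried, R. J. C. Spreeuw and S. Whitlock, New J. Phys. **12**, 103029 (2010).

[8] J. Liska, L. Jelinek and M. Capek, *Performance bounds of magnetic traps for neutral particles*, arXiv:2208.13192.

[9] J. H. Wesenberg, *Electrostatics of surface-electrode ion traps*, arXiv:0808.1623.

[10] R. Gerritsma and R. J. C. Spreeuw, Phys. Rev. A **74**, 043405 (2006).

[11] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

[12] C. J. Pethick and H. Smith, *Bose-Einstein Condensation in Dilute Gases* (Cambridge University Press, 2002).
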